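\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\bf A REGULAR BULK HIGGS WITH 4D GAUGE INTERACTIONS\\
AND THE ORIGIN OF GRAVIPHOTON--$Z$ MIXING}\\[8mm]
{\bf Abstract}
\end{center}

We study bulk matter on a circle when the gauge fields exist only on a
brane. For any compact gauge group we determine which components can
propagate in the bulk if the action is local, generally covariant and free of
$\delta(0)$. They are exactly the physical components that are neutral under
the (connected) unbroken group. We give an action in which all of them pass
from the brane into the bulk, while no charge escapes and the photon stays
massless. With gravitational backreaction included, the classical graviphoton
mass is $M_A^2=-2\Lambda_4$, where $\Lambda_4$ is the 4D cosmological
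constant, and the classical graviphoton--$Z$ mixing proposed earlier vanishes.
A mixing is instead produced by Higgs bosons that travel around the circle. We
compute it at one loop for a twisted second doublet, in a stabilized Minkowski
vacuum with positive brane tension. It is finite and non-zero. Its effect on
the $\rho$-parameter is negligible, but it gives a light graviphoton an
axion-like coupling that is not suppressed by the Planck mass.

\section{Introduction.}

Extra dimensions were first used to obtain gauge forces from geometry. Brane
models \cite{ADD,RS} suggest a different arrangement, in which the gauge forces
live on a four-dimensional surface and gravity fills the whole space. One must
then decide which other fields may leave the brane. Gauge singlets certainly
may, and the usual examples are right-handed neutrinos \cite{DDG} and scalars
coupled through the Higgs portal \cite{DB}.

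For the Higgs doublet itself the question is harder. Kehagias and Tamvakis
\cite{KT} placed it in a five-dimensional bulk by using gauge transformations
proportional to $\delta(y)$, together with a compensating brane term. Their
construction involves $\delta(0)$ and $\delta''(0)$, and its Higgs has no
amplitude to go from the brane into the bulk. Its signal is a mixing of the $Z$
with the graviphoton, which is made massive by the brane \cite{DKS,DM}. The
mixing was evaluated on a flat background that was not required to solve
Einstein's equations. It gave $\delta\rho>0$ and, for a mixing parameter of
order one, the bound $M_A>10$~TeV. A bulk Higgs with brane gauge fields was
later applied to the hierarchy problem in six dimensions \cite{BRN}. Couplings
of graviphotons to brane matter have been studied through the embedding
geometry \cite{CLN}, through kinetic mixing in string theory \cite{ABCK}, and
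on circles stabilized by Casimir energy \cite{BJK}. We know of no calculation
of the graviphoton--$Z$ mass mixing of a bulk Higgs in a self-consistent
vacuum.

In this article we remove the singular quantities, allow the Higgs boson to
leave the brane, and carry out that calculation. There are three results.
First, the fields that can propagate in the bulk of a regular theory are
exactly the neutral physical ones. In the Standard Model these are the Higgs
boson and the neutrinos, which also settles, for regular theories, the question
about charged fermions raised in \cite{KT}. Second, general covariance forbids
the classical mixing of \cite{KT}, however the vacuum depends on the extra
coordinate. Third, a mixing does arise at one loop, and it is given by
eq.~(\ref{kappa}). It exists because the Higgs can cross between brane and
bulk, and it disappears in the limit that reproduces the propagators of
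\cite{KT}. The first two results are exact statements about the classical
theory. The third holds at leading order in an expansion specified below.

Section 2 classifies the propagating fields and constructs the action.
Section 3 treats the classical vector fields in the presence of gravity.
Section 4 specializes to the Standard Model. Section 5 contains the quantum
vacuum, the mixing and its consequences, and section 6 is a summary.

\section{Bulk fields and regular 4D gauge invariance}

Take the spacetime $M^4\times S^1$, with $y\sim y+L$ and a metric $G_{MN}$ of
mostly plus signature. A brane at $y=0$, with induced metric
$\gamma_{\mu\nu}$, carries the gauge fields $B_\mu(x)$ of a compact connected
group $\mathsf G$. For the moment $\Phi$ denotes all bulk scalars and spinors.
They are written in real components, so that the generators $t$ are
antisymmetric. The action is
\be
{\cal S}=\int d^5x\sqrt{-G}\,\big(M_5^3{\cal R}+{\cal L}_5\big)
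+\int d^4x\sqrt{-\gamma}\,{\cal L}_4 . \label{action}
\ee
We call the theory \emph{regular} if it meets two conditions. The first is
that it is local and generally covariant, with ${\cal L}_5$ independent of
$B_\mu$, smooth in the fields and polynomial in finitely many of their
derivatives. The second is that ${\cal S}$ is invariant, for all
configurations, under
\be
\delta\Phi=f(y)\,\epsilon^a(x)\,t_a\Phi ,\qquad
\delta B^a_\mu=D_\mu\epsilon^a , \label{gt}
\ee
for \emph{some} smooth function $f$ with $f(0)=1$. Any smoothing of the
$\delta$-function profile used in \cite{KT} has this form. We consider vacua
$\Phi_0(y)$ whose unbroken group $\mathsf K$ is connected and the same for all
$y$.

Let us first see what (\ref{gt}) demands of the bulk action ${\cal S}_5$. Fix a
generator $t$ and define the local density
\[
N_t=\frac{\delta{\cal S}_5}{\delta\Phi}\cdot t\Phi .
\]
The variation of ${\cal S}$ is $\int d^5x\,\xi N_t$, with
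$\xi=f(y)\epsilon(x)$, plus terms at $y=0$. It vanishes identically. Vary it
once more, with respect to all fields including the metric, in an open set that
avoids the brane and on which $f\neq0$. This gives ${\cal O}\xi=0$ on that set,
where ${\cal O}$ is the adjoint of the linearization of $N_t$.

The differential operator ${\cal O}$ is built covariantly from the fields, and
${\cal O}\xi=0$ holds for every configuration. The equation therefore also
holds for any function obtained locally from $f\epsilon$ by a diffeomorphism.
At a given point we can choose $\epsilon$ so that $f\epsilon$ has any
prescribed value and a non-zero gradient. Two functions with the same value and
non-zero gradients are locally related by a diffeomorphism, since each can be
used as a coordinate. Finally, every function is locally a sum of two functions
with non-zero gradients. Hence ${\cal O}=0$, and $N_t$ does not depend on the
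fields. It vanishes in the vacuum, by the field equations, and so
\be
\frac{\delta{\cal S}_5}{\delta\Phi}\cdot t\Phi\equiv0 . \label{noether}
\ee
Thus the bulk action must be invariant under transformations with arbitrary
dependence on $x$ and $y$, although it contains no gauge field. The ordinary
kinetic term $|\partial_M\Phi|^2$ fails this test for every smooth $f$.

Now expand about the vacuum. Let $\varphi$ stand for all fluctuations, with $t$
acting as zero on those of the metric. Write the quadratic bulk action as
$\frac12\int\varphi\cdot{\cal Q}\varphi$, where ${\cal Q}$ is formally
self-adjoint, with the usual signs for fermions. The first order of
(\ref{noether}) reads $({\cal Q}\varphi)\cdot t\Phi_0=0$. Multiplying by a test
function $\xi$ and integrating gives
\be
{\cal Q}(\xi\,t\Phi_0)=0 . \label{gold}
\ee
The Goldstone directions are therefore absent from the quadratic bulk action.

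If $t$ is a generator of $\mathsf K$, then $t\Phi_0=0$, and the second order of
(\ref{noether}) reads $({\cal Q}\varphi)\cdot t\varphi=0$. Multiplying by
$\xi$, integrating and varying $\varphi$, we find
\be
[{\cal Q},\xi t]=0\qquad\hbox{for every function }\xi . \label{comm}
\ee
A locally constant $\xi$ shows that ${\cal Q}$ commutes with $t$, so it does
not connect neutral and charged components. Eq.~(\ref{comm}) then says that
${\cal Q}t$ commutes with multiplication by every function. Such an operator
contains no derivatives. The images of the generators of $\mathsf K$ span all
charged components, so none of these has a kinetic term in the bulk.

We next show that all remaining components can propagate. The idea is to
describe them by gauge-invariant composites, as is done for four-dimensional
Higgs theories in \cite{FMS,AS}. From now on $\Phi$ denotes the scalars and
$\Psi$ the spinors. Take a constant $\Phi_0$. Let $e_I$ be an orthonormal basis
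of the scalar directions that are fixed by $\mathsf K$ and orthogonal to all
$t\Phi_0$. Let $c_j$ be an orthonormal basis of the $\mathsf K$-fixed vectors
in the representation of $\Psi$. A field $\Phi$ close to the compact orbit
$\mathsf G\Phi_0$ has a unique nearest point $U\Phi_0$ on it, which depends
smoothly on $\Phi$. Define
\be
s^I=(Ue_I)\cdot(\Phi-U\Phi_0),\qquad \psi^j=(Uc_j)^\dagger\Psi . \label{inv}
\ee
The element $U\in\mathsf G$ is fixed only up to $\mathsf K$, but this does not
affect (\ref{inv}). These functions are smooth and invariant under local
$\mathsf G$ transformations. An invariant cutoff extends them to all $\Phi$.
Since $U\Phi_0-\Phi_0$ is tangent to the orbit at first order, their linear
parts are $e_I\cdot\delta\Phi$ and $c_j^\dagger\Psi$. Any other invariants with
the same linear parts serve equally well. We take
\begin{align}
{\cal L}_5&=-\tfrac12\,\partial_Ms^I\partial^Ms^I
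-\bar\psi^j\Gamma^M\nabla_M\psi^j-V_5(s), \nonumber\\
{\cal L}_4&=-\tfrac14B^a_{\mu\nu}B^{a\mu\nu}-\tfrac a2\,D_\mu\Phi\cdot D^\mu\Phi
-a\,\bar\Psi_L\Gamma^\mu D_\mu\Psi_L-V_4(\Phi)+\dots \label{model}
\end{align}
Here $a>0$ is a finite length, $V_4$ is invariant, and the dots stand for
further brane matter and Yukawa couplings. Each Lagrangian is invariant under
(\ref{gt}) for every $f$, so no compensating term is needed. The bulk
$\mathsf G$-current is zero identically, because $s^I$ and $\psi^j$ do not
transform. The independent variables are the brane values of $\Phi$ and
$\Psi_L$, together with the bulk fields $s^I$ and $\psi^j$, which are tied to
them at $y=0$ by (\ref{inv}).

To find the propagator, use the flat metric and mass terms $\frac12m^2s^2$ in
$V_5$ and $\frac a2m^2s^2$ in $V_4$. For Euclidean four-momentum $p$, with
$\omega=\sqrt{p^2+m^2}$, we must solve
\[
\big[-\partial_y^2+\omega^2+a\omega^2\delta(y)\big]{\cal D}(p;y,y')=\delta(y-y').
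\]
The free periodic Green function is
\[
K(y)=\frac{\cosh\omega(L/2-|y|)}{2\omega\sinh(\omega L/2)},\qquad |y|\le L .
\]
In terms of it,
${\cal D}(y,y')=K(y-y')-a\omega^2K(y){\cal D}(0,y')$. Setting $y=0$ fixes
${\cal D}(0,y')$, and we obtain
\be
{\cal D}(p;y,y')=K(y-y')-\frac{K(y)K(y')}{K(0)}
+\frac{K(y)K(y')}{K(0)\,[1+a\omega^2K(0)]} . \label{prop}
\ee
In particular
\be
{\cal D}(p;0,y)=\frac{K(y)}{1+a\omega^2K(0)}>0,\qquad
a{\cal D}(p;0,0)=\frac1{\omega^2+\frac{2\omega}a\tanh\frac{\omega L}2} .
\label{bb}
\ee
The same resummation gives the propagator of $\psi_L$ as $-i\Gamma^\mu p_\mu$
times (\ref{prop}) with $m=0$. This completes the first result.

\medskip\noindent
(I) \emph{In a regular theory, only components that are neutral under
$\mathsf K$ and orthogonal to the Goldstone directions can have a bulk kinetic
term. In the regular theory (\ref{model}) all of these components propagate
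from the brane into the bulk, and no gauge current flows there.}
\medskip

As $a\to\infty$, the canonical brane field $a^{1/2}s(x,0)$ acquires the free
propagator $1/\omega^2$ and decouples from the bulk, while the last term of
(\ref{prop}) disappears. What remains are the brane and bulk propagators of
\cite{KT}. The absence of brane-to-bulk propagation is therefore a feature of
this limit, and charge conservation does not require it.

\section{The classical graviphoton and the brane gauge fields}

We now make the metric dynamical in (\ref{model}). The potentials are
arbitrary, and we allow further branes with $s$-dependent tensions. Consider
any solution of all the classical equations of the form
\be
ds^2=e^{2\sigma(y)}\hat g_{\mu\nu}dx^\mu dx^\nu+dy^2,\qquad
\Phi=\Phi_0(y),\qquad B_\mu=0, \label{bg}
\ee
with $\hat g$ maximally symmetric and
$\hat R_{\mu\nu}=\Lambda_4\hat g_{\mu\nu}$. We use coordinates in which the
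branes stay at fixed $y$.

The gauge fields occur only in ${\cal L}_4$. The bosonic term linear in them is
proportional to $\gamma^{\mu\nu}B^a_\mu\,\partial_\nu\Phi\cdot t_a\Phi$. Since
$\partial_\nu\Phi_0=0$, its quadratic part is the usual mixing with the
Goldstone bosons, and this vanishes in unitary gauge. All other terms with
gauge fields are at least quadratic in them. So the gauge fields mix with no
fluctuation of the metric, and they have the four-dimensional mass matrix
\be
M^2_{ab}=a\,\big(t_a\Phi_0(0)\big)\cdot\big(t_b\Phi_0(0)\big), \label{mab}
\ee
where the couplings are included in $t_a$. The gauge fields of $\mathsf K$ are
massless.

A vector perturbation of the metric consists of
$\delta G_{\mu\nu}=2e^{2\sigma}\hat\nabla_{(\mu}b_{\nu)}$ and
$\delta G_{\mu5}$, with $b_\mu$ and $\delta G_{\mu5}$ transverse. A periodic
diffeomorphism along the branes removes $b_\mu$ and leaves
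\be
ds^2=e^{2\sigma}\hat g_{\mu\nu}(dx^\mu+V^\mu dy)(dx^\nu+V^\nu dy)+dy^2,\qquad
\hat\nabla_\mu V^\mu=0 . \label{shift}
\ee
The metric on each slice of constant $y$ is unchanged. So are the normal
derivative $(\partial_y-V^\mu\partial_\mu)s=s'$ and all sources, when these are
projected along and normal to the slices. Only the extrinsic curvature changes:
\[
\Theta^\mu{}_\nu=\sigma'\delta^\mu_\nu-\Sigma^\mu{}_\nu,\qquad
\Sigma_{\mu\nu}=\hat\nabla_{(\mu}V_{\nu)},
\]
with the indices of $V$ and $\Sigma$ moved by $\hat g$. As $\Sigma$ is
traceless, the scalar equations and the normal Einstein equation are unaffected
at first order. The remaining projections of the Ricci tensor are
\begin{align*}
{\cal R}^\mu{}_\nu&=\Lambda_4e^{-2\sigma}\delta^\mu_\nu
-(\partial_y-{\rm Lie}_V)\Theta^\mu{}_\nu-\Theta\,\Theta^\mu{}_\nu ,\\
{\cal R}_{\perp\nu}&=\hat\nabla_\mu\Theta^\mu{}_\nu-\partial_\nu\Theta .
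\end{align*}
Their linearizations must vanish, also across the branes. This gives
\be
\partial_y\big(e^{4\sigma}\Sigma_{\mu\nu}\big)=0,\qquad
\hat\nabla^\mu\Sigma_{\mu\nu}=0 . \label{lin}
\ee

Define $A_\mu(x)=\oint V_\mu\,dy\big/\oint e^{-4\sigma}dy$. By the first
equation, $V_\mu-e^{-4\sigma}A_\mu$ is a Killing vector of $\hat g$ for each
$y$. Its integral around the circle is zero, so another periodic diffeomorphism
removes it. Thus $V_\mu=e^{-4\sigma}A_\mu(x)$, and there is exactly one vector
field. The second equation becomes $(\hat\Box+\Lambda_4)A_\mu=0$. With $F=dA$
we have $\hat\nabla^\mu F_{\mu\nu}=(\hat\Box-\Lambda_4)A_\nu$, and therefore
\be
\hat\nabla^\mu F_{\mu\nu}=M_A^2A_\nu,\qquad M_A^2=-2\Lambda_4 . \label{ma}
\ee
Massless vector modes on flat warped backgrounds were found in \cite{KM,Gio}.
The value (\ref{ma}) is the one at which a Proca field is invariant under
shifts by Killing vectors \cite{BHJJ}.

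This does not conflict with the familiar formula $M_A^2=T/M_P^2$
\cite{DKS,DM}, in which $M_P^2=M_5^3L$. The background obeys
\[
3\sigma''+\Lambda_4e^{-2\sigma}
=-\frac1{2M_5^3}\Big(s'\cdot s'+\sum_iT_i\,\delta(y-y_i)\Big),
\]
where $T_i$ are the vacuum values of the brane potentials. Its integral is the
sum rule of \cite{GKL},
\be
\sum_iT_i+\oint s'\cdot s'\,dy=-2\Lambda_4M_5^3\oint e^{-2\sigma}dy .
\label{sum}
\ee
For weak warping, the total tension on the left is $-2\Lambda_4M_P^2$. A
classical vacuum cannot be flat and have a positive total tension.

In a Minkowski vacuum, the absence of a mass and of a mass mixing extends to
every regular action, including those with higher derivatives or
extrinsic-curvature terms. Such terms are read off from configurations that do
not depend on $x$, so let $V^\mu=V^\mu(y)$ in (\ref{shift}) and let $B_\mu$ be
constant. On any interval of $y$, including one containing the brane, the
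substitution
\be
X^\mu=x^\mu+\int_0^yV^\mu dy' \label{X}
\ee
removes $V^\mu$. It has unit Jacobian and leaves the other fields unchanged.
Both local Lagrangian densities are then independent of $V^\mu$. We have
obtained the second result.

\medskip\noindent
(II) \emph{In every classical vacuum (\ref{bg}) of the theory (\ref{model}),
the gauge fields do not mix with the metric, and the graviphoton has
$M_A^2=-2\Lambda_4$. In a Minkowski vacuum, no regular action gives the
graviphoton a classical mass or a mass mixing with a brane gauge field.}
\medskip

The mixing in \cite{KT} comes from a brane term
$G^{\mu5}B_\mu\,{\rm Im}(H^\dagger\partial_5H)$. The substitution (\ref{X})
changes $G^{\mu5}$ at the brane at will and leaves the other factors fixed.
That term is therefore a coordinate effect. On the other hand, (\ref{X}) is not
periodic if $\oint V^\mu dy\neq0$. Quanta that go around the circle can detect
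this integral, just as they detect a Wilson line \cite{Hos}. We use this in
section 5.

\section{The Standard Model with bulk Higgs doublets.}

In the Standard Model the unbroken group is $SU(3)_c\times U(1)_{\rm em}$. By
(I), quarks, charged leptons and charged Higgs bosons cannot propagate in the
bulk. Neutrinos can, and so can all $2k-1$ neutral physical scalars of a model
with $k$ doublets.

We keep the fermions on the brane and put two doublets $H_1,H_2$ of hypercharge
$1/2$ in the bulk. Only $H_1$ has Yukawa couplings and a vacuum value,
$\langle H_1\rangle=(0,w/\sqrt2)$. The invariants can be chosen to be
polynomials,
\be
s=\frac{H_1^\dagger H_1-w^2/2}{w},\qquad
\chi=\frac{\sqrt2}{w}\,H_1^\dagger H_2 .
\ee
At linear order $s$ is the Higgs boson and $\chi$ is the neutral component of
$H_2$. The model is
\begin{align}
-{\cal L}_5&=\Lambda_5+\tfrac12(\partial_Ms)^2+\tfrac12m_h^2s^2
+|\partial_M\chi|^2+m^2|\chi|^2, \nonumber\\
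-{\cal L}_4&=T+a\Big(|D_\mu H_1|^2+|D_\mu H_2|^2+\tfrac12m_h^2s^2
+m^2|H_2|^2\Big)-{\cal L}_{\rm rest}, \label{sm}
\end{align}
where ${\cal L}_{\rm rest}$ contains the usual gauge, fermion and Yukawa terms.
It can also be viewed as a Higgs portal model of the kind studied in \cite{DB},
in the limit where a stiff brane potential locks the singlets to Higgs
bilinears. The global phase symmetry of $H_2$ permits a Scherk--Schwarz twist
\cite{SS},
\be
H_2(x,y+L)=e^{i\alpha}H_2(x,y). \label{twist}
\ee

The canonical brane doublets are $\phi_i=a^{1/2}H_i(x,0)$, so $v^2=aw^2$. With
$g_Z=g/(2\cos\theta_W)$, eq.~(\ref{mab}) gives
\[
M_\gamma=0,\qquad M_W=\tfrac12gv,\qquad M_Z=g_Zv,\qquad \rho=1 .
\]
By (\ref{bb}), the lightest mode of $s$ has mass $m_h$. Its linear couplings to
gauge bosons and fermions are the standard ones multiplied by $(1+L/a)^{-1/2}$.
In a background $Z$ field, the brane term quadratic in $\chi$ is
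\be
a\Big(|(\partial_\mu+ig_ZZ_\mu)\chi|^2+m^2|\chi|^2\Big). \label{chiZ}
\ee
Thus $\chi$ moves freely through the bulk and couples minimally to the $Z$
where it meets the brane.

The model is an effective field theory. For momenta $p\gtrsim1/L\gg m$,
integrating out the bulk adds the brane term
$2p\,|\chi(x,0)|^2=(4p/av^2)\,|\phi_1^\dagger\phi_2|^2$, and a similar one for
$s$. The induced quartic coupling at the compactification scale is therefore
\be
\lambda=\frac4{av^2L} . \label{lambda}
\ee
When we apply the one-loop results, we assume $\lambda\lesssim1$.

\section{Quantum effects and the graviphoton--$Z$ mixing.}

By (\ref{sum}), a flat vacuum with $T>0$ needs a quantum source. We use Casimir
energy, as in \cite{PP}. Add $N$ massless periodic real bulk scalars and $2N$
antiperiodic ones of mass $\mu$, all coupled only to gravity. We work in the
regime
\be
1\ll N\ll(M_5L)^3 , \label{regime}
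\ee
with $T$ and $\Lambda_5L$ of order $N/L^4$. Warping is then of order
$N/(M_5L)^3$, and fluctuations of the brane are suppressed by
$1/(TL^4)\sim1/N$. The Casimir energies of the graviton and of the Higgs fields
are also corrections of relative order $1/N$.

We compute the Euclidean effective action per unit brane volume, ${\cal U}$,
for constant $Z_\mu$ and the metric
\be
ds^2=(dx^\mu+A^\mu dy)^2+dy^2 \label{tilt}
\ee
with constant $A^\mu$. By (\ref{X}), this is flat space compactified on a
circle of length $L\sqrt{1+A^2}$, which is tilted relative to the normal of the
brane. The added scalars do not see the brane. Their Casimir density
${\cal E}(\ell)$ on a circle of length $\ell$ is given by
\[
\ell\,{\cal E}(\ell)=N\int\frac{d^4p}{(2\pi)^4}
\Big[\ln\big(1-e^{-\ell|p|}\big)+2\ln\big(1+e^{-\ell\sqrt{p^2+\mu^2}}\big)\Big].
\]
At leading order we then have
\be
{\cal U}=T+L\Lambda_5+L\,{\cal E}\big(L\sqrt{1+A^2}\big)+\tfrac12M_Z^2Z^2 .
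\ee
A Minkowski vacuum requires ${\cal U}=\partial_L{\cal U}=0$ at $A=Z=0$. In
terms of $\tau(L)=L^2{\cal E}'(L)$, these conditions and the resulting second
derivatives are
\be
\Lambda_5=-(L{\cal E})',\qquad T=\tau,\qquad
\partial_L^2{\cal U}=\frac{\tau'}L,\qquad
\frac{\partial^2{\cal U}}{\partial A^\mu\partial A^\nu}=T\delta_{\mu\nu} .
\label{vac}
\ee

Stability needs $\tau>0$ and $\tau'>0$. Expanding the logarithms gives
\[
L^4\tau\;\longrightarrow\;\frac{15\,\zeta(5)}{4\pi^2}\,N\times
\begin{cases}-7/8,&\mu L\to0,\\ \ \ 1,&\mu L\to\infty .\end{cases}
\]
So $\tau$ has a largest zero and is positive beyond it. By the mean value
theorem there is a point beyond that zero with $\tau'>0$. We choose such an $L$
and fix $\Lambda_5$ and $T$ by (\ref{vac}). The Casimir stress adds $-T/L$ to
the source of $\sigma''$, so that
$6M_5^3\sigma''=-T[\delta(y)-1/L]$. This has a periodic solution, which is
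small by (\ref{regime}). The graviphoton has the usual kinetic term
$-\frac14M_P^2F_{\mu\nu}F^{\mu\nu}$, and hence the mass
\be
M_A^2=\frac T{M_P^2}=\frac n{M_P^2L^4},\qquad n\equiv TL^4=O(N). \label{maq}
\ee
The familiar formula is recovered, with a tension that is now tied to the size
of the circle.

We turn to the term $A\cdot Z$. Since $H_2=0$ in the background, its phase
symmetry splits the one-loop determinant into a factor from $H_2$ and a factor
from all other fields. The action and boundary conditions of the other fields
are invariant under $y\to-y$. This reflection reverses $A_\mu$ and leaves
$Z_\mu$ fixed, so these fields give no $A\cdot Z$ term. The charged component
of $H_2$ appears only on the brane and does not feel $A_\mu$. The entire
one-loop mass mixing therefore comes from $\chi$. As $\chi$ is electrically
neutral, there is none with the photon.

In the background (\ref{tilt}) the bulk kinetic term is
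$|\partial_\mu\chi|^2+|(\partial_y-A^\mu\partial_\mu)\chi|^2$. At fixed $p$,
the modes allowed by (\ref{twist}) have bulk eigenvalues
\[
\omega^2+\frac{(2\pi j+\theta)^2}{L^2},\qquad
\theta=\alpha-L\,p\cdot A,\qquad j\in\mathbb Z .
\]
Their product is $\cosh\omega L-\cos\theta$, up to a factor independent of
$\theta$. The term (\ref{chiZ}) adds the rank-one perturbation $u\,\delta(y)$,
where
\[
u=a\big[(p+g_ZZ)^2+m^2\big].
\]
This multiplies the determinant by
\[
1+\frac uL\sum_j\frac1{\omega^2+(2\pi j+\theta)^2/L^2}
=1+\frac{u\sinh\omega L}{2\omega(\cosh\omega L-\cos\theta)} .
\]
Up to terms independent of $A$, the contribution of $\chi$ is thus
\be
{\cal U}_\chi=\int\frac{d^4p}{(2\pi)^4}\,
\ln\Big[\cosh\omega L-\cos\theta+\frac u{2\omega}\sinh\omega L\Big].
\label{Uchi}
\ee
This holds to all orders in $a$, $A$ and $Z$. The dependence of the integrand
on $\theta$ falls like $e^{-|p|L}$, so the $A$-dependent part is finite. This
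agrees with (II), which excludes a local counterterm for it.

To first order, $\delta\theta=-L\,p\cdot A$ and $\delta u=2ag_Z\,p\cdot Z$. The
mixed derivative of the logarithm with respect to $\theta$ and $u$ is
$-\sin\alpha\,\sinh\omega L/(2\omega\Delta^2)$, where $\Delta$ is the bracket
in (\ref{Uchi}) at $A=Z=0$. The angular average of $(p\cdot A)(p\cdot Z)$ is
$\frac14p^2A\cdot Z$, and the radial measure is $p^3dp/8\pi^2$. Hence
${\cal U}$ contains the term $\kappa\,A\cdot Z$, with
\be
\boxed{\;\kappa=\frac{g_Z\,aL\sin\alpha}{32\pi^2}\int_0^\infty
\frac{p^5\,\sinh\omega L\;dp}
{\omega\,\big[\cosh\omega L-\cos\alpha+\frac12a\omega\sinh\omega L\big]^2}\;}
\label{kappa}
\ee
The integrand is positive. Keeping only the last term in the bracket and using
$\omega\geq p$ bounds it by $4p^2/(a^2\sinh pL)$. Since
$\int_0^\infty x^2dx/\sinh x=\frac72\zeta(3)$, we get
\be
0<\frac\kappa{\sin\alpha}\le\frac{7\zeta(3)}{16\pi^2}\,\frac{g_Z}{aL^2} .
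\label{bound}
\ee
By dominated convergence, the ratio of the last two expressions tends to one as
$L/a\to0$ and $mL\to0$. This is the third result.

\medskip\noindent
(III) \emph{In the regime (\ref{regime}), the model (\ref{sm}) with the added
scalars has a Minkowski vacuum with positive tension, a stabilized radius and a
massive graviphoton. Its one-loop graviphoton--$Z$ mass mixing is
(\ref{kappa}). This is finite, and it is non-zero exactly when
$\sin\alpha\neq0$.}
\medskip

The mixing vanishes as $a\to\infty$, where the Higgs can no longer leave the
brane. The opposite limit provides an independent check of (\ref{kappa}). To
first order in $a$, an integration by parts gives
\[
\kappa=ag_ZJ,\qquad
J=\int\frac{d^4p}{(2\pi)^4}\,\frac{\sin\alpha}{\cosh\omega L-\cos\alpha} .
\]
Here $J=\partial_\alpha{\cal U}_\chi|_{a=0}
=\langle2\,{\rm Im}\,\chi^*\partial_y\chi\rangle$ is the vacuum current around
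the untilted circle. By rotational symmetry, the current follows the circle
when it is tilted, and so it acquires the component $JA_\mu$ along the brane.
Vacuum effects of such helical identifications, without a brane, are studied in
\cite{ASSH}. Inserting this component in (\ref{chiZ}) gives $ag_ZJ\,A\cdot Z$,
as required. A classical current, like the one used in \cite{KT}, is
proportional to the gradient of a function of $y$. It stays normal to the brane
under the tilt and gives no mixing.

Let us finally work out the consequences for $M_Z\ll m\ll1/L$. The momentum
dependence of the mixing can then be neglected, and $\lambda\lesssim1$ implies
$a\gg L$, so that (\ref{bound}) is saturated. For the canonical fields $Z_\mu$
and $M_PA_\mu$, the mass matrix is
\be
{\cal M}^2=\begin{pmatrix}M_Z^2&\delta_ZM_ZM_A\\
\delta_ZM_ZM_A&M_A^2\end{pmatrix},\qquad
\delta_Z=\frac\kappa{M_Z\sqrt T}\simeq
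\frac{7\zeta(3)}{64\pi^2}\,\frac{\lambda\,vL}{\sqrt n}\,\sin\alpha .
\label{matrix}
\ee
It is positive definite, since $|\delta_Z|\ll1$. Away from degeneracy, the
shift of the $Z$ eigenvalue gives
\be
\delta\rho=\delta_Z^2\,\frac{M_A^2}{M_A^2-M_Z^2} . \label{rho}
\ee
This is the contribution of the mixing alone, and the Higgs sector also has
ordinary loop contributions to $\rho$. It is positive for a heavy graviphoton
and negative for a light one. Eq.~(\ref{maq}) gives $L^2=\sqrt n/(M_AM_P)$.
With $v=246$~GeV and $M_P=(16\pi G_N)^{-1/2}=1.7\times10^{18}$~GeV, we find
\be
|\delta\rho|\lesssim7\times10^{-18}\,\frac{\lambda^2}{\sqrt n}\,
\frac{1\ {\rm GeV}}{|M_A-M_Z|} .
\ee
The mixing contribution to $\rho$ therefore places no lower bound on $M_A$.

The mixing can nevertheless be tested, because $\delta_Z$ does not contain
$M_P$. For $M_A\ll M_Z$, the light eigenstate couples to the neutral current
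through the angle $\delta_ZM_A/M_Z$. At energies well above $M_A$, its
longitudinal part is $\partial_\mu\Pi/M_A$, where $\Pi$ is the canonical
bending mode of the brane. The factors of $M_A$ cancel, as they do for any
light vector with mass mixing \cite{DLM}. The axial coupling of the $Z$ to
electrons has magnitude $g_Z/2$, so that, up to a phase convention,
\be
{\cal L}_{\Pi e}=\frac{g_e}{2m_e}\,\partial_\mu\Pi\;\bar e\gamma^\mu\gamma_5e,
\qquad g_e=\delta_Z\,\frac{m_e}v .
\ee
Red giants require $|g_e|<1.6\times10^{-13}$ for a boson much lighter than
their core temperature \cite{CR}. For $M_A\lesssim1$~keV this means
$|\delta_Z|\lesssim8\times10^{-8}$. As an example, $1/L=100$~TeV and $n=100$
give $M_A\simeq60$~eV and $\delta_Z\simeq3\times10^{-6}\lambda\sin\alpha$.
Stellar cooling then already requires $\lambda|\sin\alpha|\lesssim0.02$.

\section{Summary.}

A Higgs doublet can be a bulk field, with strictly four-dimensional gauge
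interactions, in a theory that contains no singular quantities. Its neutral
physical component propagates from the brane into the bulk, and charge remains
on the brane. No regular theory can do more than this, since general covariance
and four-dimensional gauge invariance together remove the bulk kinetic terms of
all charged and Goldstone components. The propagators of \cite{KT} reappear as
a limit.

General covariance also removes the classical graviphoton--$Z$ mixing, and with
it the bound on $M_A$ from the $\rho$-parameter. The mixing that survives is a
finite Casimir effect, eq.~(\ref{kappa}), carried by the vacuum current of a
twisted Higgs field. Its main consequence is an axion-like coupling of the
longitudinal graviphoton, which is sensitive to compactification scales far
above the weak scale. We have treated the model as an effective theory, with
the Higgs mass and the four-dimensional cosmological constant tuned in the
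usual way. Its ultraviolet completion, and the case of more than one extra
dimension, remain open.

\begin{thebibliography}{99}
\bibitem{ADD} N.~Arkani-Hamed, S.~Dimopoulos and G.~Dvali, hep-ph/9803315.
\bibitem{RS} L.~Randall and R.~Sundrum, hep-ph/9905221; hep-th/9906064.
\bibitem{DDG} K.~R.~Dienes, E.~Dudas and T.~Gherghetta, hep-ph/9811428.
\bibitem{DB} R.~Diener and C.~P.~Burgess, arXiv:1302.6486.
\bibitem{KT} A.~Kehagias and K.~Tamvakis, hep-th/0507130.
\bibitem{DKS} G.~Dvali, I.~I.~Kogan and M.~Shifman, hep-th/0006213.
\bibitem{DM} A.~Dobado and A.~L.~Maroto, hep-ph/0007100.
\bibitem{BRN} C.~P.~Burgess, C.~de Rham and L.~van Nierop, arXiv:0802.4221.
\bibitem{CLN} T.~E.~Clark, S.~T.~Love, M.~Nitta, T.~ter Veldhuis and C.~Xiong,
arXiv:0809.1083.
\bibitem{ABCK} P.~Anastasopoulos, M.~Bianchi, D.~Consoli and E.~Kiritsis,
arXiv:2010.07320.
\bibitem{BJK} F.~Biswas, Y.~Juberi and A.~R.~Kamal, arXiv:2611.12765.
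\bibitem{FMS} J.~Fr\"ohlich, G.~Morchio and F.~Strocchi,
Nucl.\ Phys.\ B {\bf 190} (1981) 553.
\bibitem{AS} M.~Abud and G.~Sartori, Annals Phys.\ {\bf 150} (1983) 307.
\bibitem{KM} G.~Kang and Y.~S.~Myung, hep-th/0007197.
\bibitem{Gio} M.~Giovannini, hep-th/0204235.
\bibitem{BHJJ} J.~Bonifacio, K.~Hinterbichler, L.~A.~Johnson and A.~Joyce,
arXiv:1906.10692.
\bibitem{GKL} G.~Gibbons, R.~Kallosh and A.~Linde, hep-th/0011225.
\bibitem{Hos} Y.~Hosotani, Phys.\ Lett.\ B {\bf 126} (1983) 309.
\bibitem{SS} J.~Scherk and J.~H.~Schwarz, Phys.\ Lett.\ B {\bf 82} (1979) 60.
\bibitem{PP} E.~Pont\'on and E.~Poppitz, hep-ph/0105021.
\bibitem{ASSH} R.~M.~Avagyan, A.~A.~Saharian, D.~H.~Simonyan and
G.~H.~Harutyunyan, arXiv:2408.01082.
\bibitem{DLM} H.~Davoudiasl, H.-S.~Lee and W.~J.~Marciano, arXiv:1203.2947.
\bibitem{CR} F.~Capozzi and G.~Raffelt, arXiv:2007.03694.
\end{thebibliography}

\end{document}
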